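\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[textwidth=14.5cm,textheight=21cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Te}{{\mathbb T}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{On the global Holmgren problem for powers of the Laplacian}
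\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the solutions of $\Delta^Nu=0$ in a planar Jordan domain $\Omega$
which vanish to order $R$, $N<R<2N$, along a real-analytic boundary arc.
Hedenmalm showed that if there is a nontrivial solution, then the Schwarz
function of the arc has degree at most $(N-1)/(R-N)$ over the meromorphic
functions on $\Omega$, and he conjectured a converse. We obtain a dichotomy.
The space of solutions is infinite-dimensional if the Schwarz function is
meromorphic in $\Omega$, and otherwise its dimension is at most $N^3/(2(R-N))$.
The conjectured converse fails in every degree above one. In particular, in a
non-circular ellipse, $N+1$ vanishing boundary data on an arc force $u=0$,
\emph{for every} $N$. On the other hand, for each $N\ge3$ there are
real-analytic domains which are \emph{not quadrature domains} and carry a
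nontrivial solution with $R=N+1$. They attain Hedenmalm's bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notation}
We write $\Delta=4\partial_z\bar\partial_z$ for the Laplacian in the complex
plane $\C$, and call $u$ \emph{$N$-harmonic} if $\Delta^Nu=0$. The unit disk and
circle are $\D$ and $\Te$. Throughout, $\Omega$ is a bounded Jordan domain and
$I\ne\partial\Omega$ is a nonempty open real-analytic arc of $\partial\Omega$.
No smoothness is required of the rest of the boundary. For integers $N\ge2$ and
$N<R\le2N$, we put
\[
m:=R-N,
\]
and let $\V_R$ be the space of complex-valued $u\in C^{2N-1}(\Omega\cup I)$
which are $N$-harmonic in $\Omega$ and satisfy
\begin{equation}
\partial_n^{j}u|_I=0,\qquad j=0,\ldots,R-1.
\label{eq-flat}
\end{equation}
Here $\partial_n$ is the normal derivative. Equivalently, all partial
derivatives of order $<R$ vanish on $I$.

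\subsection{The global Holmgren problem and the Schwarz function}
By Holmgren's theorem, $\V_{2N}=\{0\}$. Hedenmalm \cite{Hed} asked whether fewer
data suffice, given that the equation holds in all of $\Omega$.

\begin{prob}[Global Holmgren problem]
For $N<R<2N$, decide when $\V_R=\{0\}$.
\end{prob}

The \emph{Schwarz function} $S$ of $I$ is the holomorphic function near $I$ with
$S(z)=\bar z$ on $I$. We regard it on the inner side of $I$, and let
\[
d\in\{1,2,\ldots,\infty\}
\]
be its degree over the field of meromorphic functions on $\Omega$. So $d=1$
means that $S$ extends meromorphically to $\Omega$. If the whole boundary is
real-analytic, this happens precisely when $\Omega$ is a quadrature domain
\cite{AhSh}. The main result of \cite{Hed} is the following (Theorem 1.4 there;
we use the numbering of the preprint version).

\begin{thm}[Hedenmalm]
If $\V_R\ne\{0\}$, then $w=S(z)$ is a root of multiplicity at least $m$ of a
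nontrivial polynomial in $w$ of degree $<N$, with coefficients holomorphic in
$\Omega$. Equivalently,
\begin{equation}
d\,m\le N-1.
\label{eq-Hed}
\end{equation}
\label{thm-Hed}
\end{thm}

For $N=2$, this gives uniqueness in a non-circular ellipse; see also
\cite{BoHe}. For $N\ge3$ and $R=N+1$, it gives no information about the ellipse,
which has $d=2$. In the opposite direction, \cite[Theorem 1.10]{Hed} shows that
$\V_3\neq\{0\}$ for $N=2$ if $\partial\Omega$ is smooth,
$\partial\Omega\setminus I$ is a nontrivial arc, and $S$ is meromorphic with
finitely many poles. In the disk there are explicit solutions for all $N$
\cite{BoHe,Olo}. Two conjectures are made in \cite[Remark 1.12]{Hed}. The first
is that the poles need not be finite in number. The second is that the converse
of Theorem \ref{thm-Hed} holds for all $N$, at least when the leading
coefficient of the polynomial has finitely many zeros. We prove the first
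conjecture, for all $N$, and disprove the second.

\subsection{A dichotomy for the space of arc-flat functions}
It turns out that the main dividing line is not \eqref{eq-Hed}. It runs between
$d=1$ and $d\ge2$, whatever the values of $N$ and $R$.

\begin{thm}
Let $N<R<2N$.

\noindent{\rm(a)} If $d=1$, then $\V_R$ is infinite-dimensional.

\noindent{\rm(b)} If $d\ge2$, then either $\V_R=\{0\}$, or \eqref{eq-Hed} holds
and
\begin{equation}
\dim\V_R\le(N-dm)\bigg(m-1+\bigg\lfloor\frac{(N-1)^2}{4m}\bigg\rfloor\bigg)
\le\frac{N^3}{2m}.
\label{eq-dim}
\end{equation}
\label{thm-main}
\end{thm}

Together with Theorem \ref{thm-Hed}, this has the following immediate
consequence.

\begin{cor}
Let $N<R<2N$. Then $\dim\V_R=\infty$ if and only if $S$ extends meromorphically
to $\Omega$. If $R\ge3N/2$, this condition is also equivalent to
$\V_R\ne\{0\}$.
\end{cor}

\subsection{Uniqueness for ellipses and lemniscates}
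Suppose that $\partial\Omega$ is a real-analytic Jordan curve on which
$P(z,\bar z)=0$, for an irreducible polynomial $P(z,w)$. We call $\xi'\in\C$ a
\emph{reflection} of $\xi\in\C$ if $P(\xi,\bar\xi')=0$. Let $B$ be the finite
set of points $\xi$ for which $P(\xi,\cdot)$ has fewer than $\deg_wP$ distinct
roots.

\begin{thm}
In this setting, suppose that $d\ge2$, and that no point of $B$ can be reached
from a point of $\partial\Omega$ by $N$ or fewer successive reflections. Then
$\V_{N+1}=\{0\}$.
\label{thm-alg}
\end{thm}

By a \emph{lemniscate domain} we mean a component of $\{|p|<1\}$, where $p$ is a
nonconstant polynomial with no critical points on $\{|p|=1\}$.

\begin{cor}
Let $\Omega$ be the interior of an ellipse or a lemniscate domain, and let
$N<R<2N$. Then $\V_R\ne\{0\}$ if and only if $\Omega$ is a disk.
\label{cor-ell}
\end{cor}

\begin{rem}
The domain $\{|z^k-1|<2\}$ has $S(z)^k=1+4/(z^k-1)$. The right-hand side has a
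simple pole at $z=1$, so $d=k$. If $k\ge2$ and $km\le N-1$, then the polynomial
$[(z^k-1)(w^k-1)-4]^m$ meets all the requirements of the second conjecture, and
yet $\V_R=\{0\}$. The conjecture therefore fails for \emph{every} triple
$(N,R,d)$ allowed by \eqref{eq-Hed} with $d\ge2$.
\end{rem}

\subsection{Arc-flat functions beyond quadrature domains}
These results suggest that $\V_R=\{0\}$ whenever $d\ge2$, as is the case for
$N=2$. This is false, even for real-analytic boundaries.

\begin{thm}
For every $N\ge3$, there are a domain $\Omega$ bounded by a real-analytic Jordan
curve and an arc $I\subset\partial\Omega$ such that $d=N-1$ and
$\V_{N+1}\ne\{0\}$. In particular, $\Omega$ is not a quadrature domain.
\label{thm-exotic}
\end{thm}

So for $R=N+1$, the bound \eqref{eq-Hed} is sharp, and the degree $d$ alone does
not decide uniqueness. For $N=3$, the example also attains the first bound in
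\eqref{eq-dim}, which then equals $1$.

\subsection{Higher flatness}
With one more vanishing derivative, \eqref{eq-Hed} improves to $d=1$, except
possibly for special arcs.

\begin{thm}
Suppose that $R\ge N+2$, $\V_R\ne\{0\}$, and $d\ge2$.

\noindent{\rm(a)} There is a nonzero polynomial $Q$ over $\C$ with
$Q(z,S,S',\ldots,S^{(k)})=0$.

\noindent{\rm(b)} If $R-N\ge3N^{3/4}$, then $I$ lies on an algebraic curve.
\label{thm-high}
\end{thm}

\begin{rem}
For $R\ge N+2$ and all arcs other than these, we conclude that $\V_R\ne\{0\}$ if
and only if $S$ is meromorphic in $\Omega$. We have not been able to decide
whether any exceptional arcs exist; the first open case is $N=5$, $R=7$. Nor do
we have a general geometric criterion for $\V_{N+1}\ne\{0\}$ when $d\ge2$.
\end{rem}

\subsection{The method}
Our starting point is Hedenmalm's device of passing to $\partial_z^Nu$. If
$d\ge2$, we may replace $S$ by another branch, then do the same for its inverse,
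and so on. Such sequences of alternating moves are known from John's work on the
wave equation \cite{John}, and from the study of singularities in Dirichlet's
problem \cite{Eb,HaSh,Lun}. The key observation here is that flatness beyond
order $N$ uses up $m$ roots of a polynomial of degree $<N$ at each move. This is
made precise in Lemma \ref{lem-key}, on which Theorems \ref{thm-main}(b),
\ref{thm-alg} and \ref{thm-high} all rest.

\section{Chains of reflections and the proof of Theorem \ref{thm-main}(b)}

\subsection{An Almansi-type expansion}
Let $u\in\V_R$. Since $u$ has vanishing Dirichlet data on the real-analytic arc
$I$, it extends real-analytically across $I$, by the theorem of Morrey and
Nirenberg \cite{MoNi}. The function $\partial_z^Nu$ is annihilated by
$\bar\partial_z^N$, so it is a polynomial in $\bar z$ of degree $<N$ with
uniquely determined holomorphic coefficients. Integrating these $N$ times, we
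find that
\begin{equation}
u(z)=F(z,\bar z)+G(\bar z,z),\qquad
F(z,y)=\sum_{k<N}f_k(z)y^k,\quad G(w,y)=\sum_{k<N}g_k(w)y^k.
\label{eq-split}
\end{equation}
The $f_k$ are holomorphic in $\Omega$ and across $I$. The $g_k$ are holomorphic
in the mirror image $\Omega^*:=\{\bar z:z\in\Omega\}$ and across the mirror
image of $I$. We call $(F,G)$ a \emph{splitting} of $u$. It is unique up to
moving a polynomial of degree $<N$ in each variable from one term to the other.

By \eqref{eq-flat} and the identity theorem, $F(z,w)+G(w,z)$ vanishes to order
$R$ along the complex curve $w=S(z)$. Hence
\[
\Psi(z,w):=\partial_z^NF(z,w),
\]
which depends only on $u$, vanishes to order $m$ there. If $\Psi=0$, then
$F(z,w)+G(w,z)$ is a polynomial in $z$ of degree $<N$ with a zero of order $R$,
so $u=0$. Thus $u\mapsto\Psi$ is injective, and Theorem \ref{thm-Hed} follows.
The same remarks apply to $\partial_w^NG$.

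\subsection{Chains and flat systems}
Let $\Oc$ be a commutative $\C$-algebra with a derivation
$\partial\colon c\mapsto c'$. A \emph{differential module} is an $\Oc$-module
$M$ with an additive map $\partial\colon M\to M$ which obeys the Leibniz rule.

A \emph{chain} is a sequence $x_{-N},\ldots,x_N$ in $\Oc$ such that all $x_n'$
and all differences $x_{n+1}-x_{n-1}$ are invertible. We put
$D_n:=(x_n')^{-1}\partial$. An \emph{$R$-flat system} on the chain is a sequence
of polynomials $F_n\in M[y]$ of degree $<N$, for $|n|\le N$, such that
\begin{equation}
(\partial_y^iF_n)(x_\nu)+(D_\nu^iF_\nu)(x_n)=0,
\qquad 0\le i<R,\quad|n-\nu|=1.
\label{eq-system}
\end{equation}
Here $D_\nu$ acts on the coefficients. For $x_0=z$, $x_1=S$, $F_0=F(z,y)$ and
$F_1=G(S,y)$, the equations \eqref{eq-system} with $\{n,\nu\}=\{0,1\}$ express
the flatness of $u$. By \eqref{eq-system} and Taylor's formula, the coefficients
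of $F_n$ are $\Oc$-linear combinations of derivatives of the coefficients of
either neighbor, and hence of those of $F_0$.

Let $V\ne\{0\}$ be a finite-dimensional subspace of $\V_R$. The splittings of
its elements form a finite-dimensional space. Take a small disk $U$ centered on
$I$, in which $S$ and all the functions $f_k$ and $g_k\circ S$ are holomorphic
and $S'\ne0$. Let $\K$ be the field of meromorphic functions on $U$. The
derivation $\partial=\diff/\diff z$ extends uniquely to an algebraic closure
$\bar\K$. Let $E_0\subset\K$ be the field generated over $\C$ by $z$ and all
$f_k^{(j)}$, for all these splittings, and let $E$ be its algebraic closure in
$\bar\K$.

\begin{prop}
Suppose $d\ge2$. There is a chain in $E$, with $x_0=z$ and $x_1=S$, such that
every splitting of every $u\in V$ extends to an $R$-flat system in $E[y]$ with
$F_0=F(z,y)$ and $F_1=G(S,y)$. If $P\in\C[z,w]$ and $P(z,S)=0$, then
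$P(x_n,x_{n\pm1})=0$ for even $n$. For each $z_1\in U$ outside a discrete set,
the chain and the systems can be realized in the ring of holomorphic germs at
$z_1$.
\label{prop-chain}
\end{prop}

\begin{proof}
Let $E_1$ be the field generated over $\C$ by $S$ and all $g_k^{(j)}\circ S$.
For $i=0,1$, the field $E_i$ is stable under $D_i$. Since $\Psi(z,S)=0$ for some
$\Psi\ne0$, we have $S\in E$. By \eqref{eq-system}, the coefficients of $F_1$
lie in $E$ too, so $E_1\subset E$. By symmetry, $E_0$ is algebraic over $E_1$.
So $E$ is an algebraic closure of both fields.

The elements of $E_0$ extend meromorphically to $\Omega$, so $x_1\notin E_0$.
The inverse of $S$ is $w\mapsto\overline{S(\bar w)}$, which does not extend
meromorphically to $\Omega^*$, so $x_0\notin E_1$. We may therefore choose
automorphisms $\sigma_0,\sigma_1$ of $E$ such that $\sigma_i$ fixes $E_i$
pointwise and moves $x_{1-i}$. Derivations extend uniquely to algebraic
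extensions, so $\sigma_i$ commutes with $D_i$. Consequently, each $\rho$ in the
group generated by $\sigma_0,\sigma_1$ satisfies
$\rho(c')=\lambda_\rho\,(\rho c)'$ for all $c\in E$, with a fixed
$\lambda_\rho\ne0$. In particular, if $x'\ne0$, then $(\rho x)'\ne0$ and
\begin{equation}
\rho(c'/x')=(\rho c)'/(\rho x)'.
\label{eq-rho}
\end{equation}

Let $[n]\in\{0,1\}$ be the parity of $n$. Define $\rho_n$, for $n\in\Z$, by
$\rho_0=\mathrm{id}$ and $\rho_n=\rho_{n-1}\sigma_{[n]}$, and put
\[
x_n:=\rho_nx_{[n]}=\rho_{n-1}x_{[n]},\qquad
F_n:=\rho_nF_{[n]}=\rho_{n-1}F_{[n]}.
\]
Then $x_{n+1}=\rho_{n-1}\sigma_{[n]}x_{[n-1]}\ne\rho_{n-1}x_{[n-1]}=x_{n-1}$, so
we have a chain. By \eqref{eq-rho}, the automorphism $\rho_n$ carries the
equations \eqref{eq-system} for the pair $\{0,1\}$ to those for the pair
$\{n,n+1\}$. It does the same for the relation $P(x_0,x_1)=0$.

Finally, the $x_n$ and the coefficients of the $F_n$, for $|n|\le N$, lie in a
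finite extension $\K(\alpha)$ of $\K$. For $z_1$ outside a discrete set, the
minimal polynomial of $\alpha$ has holomorphic coefficients and simple roots at
$z_1$. A choice of root embeds $\K(\alpha)$ in the meromorphic germs at $z_1$,
and the embedding commutes with $\partial$. An element whose minimal polynomial
has no pole at $z_1$ is sent to a holomorphic germ. We apply this to the $x_n$,
to the inverses required in a chain, and to the coefficients of the $F_n$ for a
basis of the splittings. This excludes only another discrete set.
\end{proof}

\subsection{Counting roots along a chain}
Let $\theta\in\Z\cup\{+\infty\}$. A \emph{weight with threshold $\theta$} on a
differential module $M$ is a map $\wt\colon M\to\Z\cup\{-\infty\}$, with
$\wt0=-\infty$, such that
\[
\wt(\alpha+\beta)\le\max\{\wt\alpha,\wt\beta\},\qquad
\wt(c\alpha)\le\wt\alpha,\qquad\wt(\partial\alpha)\le\wt\alpha+1
\]
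for $\alpha,\beta\in M$ and $c\in\Oc$, and such that the last inequality is an
equality when $\wt\alpha<\theta$. For instance, on holomorphic germs, minus the
order of vanishing is a weight with threshold $0$. Multiplication by an
invertible element preserves weights. We write $M_{<h}$ for the $\Oc$-submodule
of elements of weight $<h$.

\begin{lem}
Let $(F_n)$ be an $R$-flat system with $m=R-N\ge1$, in a module with a weight of
threshold $\theta$. Let $v_n$ be the largest weight of a coefficient of $F_n$.
If $v_0>-\infty$, then $\theta$ is finite, and
\[
v_0\ge\theta-R+2-\frac{(N-1)^2}{4m}.
\]
\label{lem-key}
\end{lem}

\begin{proof}
\emph{Step 1: the weight of a link.} Fix $n$, write $D:=D_{n+1}$ and
$c:=Dx_n$, which is invertible, and put
\[
A_j:=(\partial_y^jF_n)(x_{n+1}),\qquad B_j:=(\partial_y^jF_{n+1})(x_n).
\]
These vanish for $j\ge N$. Every $H\in M[y]$ satisfies
$(DH)(x_n)=D[H(x_n)]-c\,(\partial_yH)(x_n)$. By induction on $i$, the equation
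\eqref{eq-system} therefore takes the form
\begin{equation}
A_i+\sum_{j\le i}\binom ij(-c)^jD^{i-j}B_j+\sum_{l+j<i}c_{ijl}D^lB_j=0,
\qquad0\le i<R,
\label{eq-link}
\end{equation}
with $c_{ijl}\in\Oc$. Hence $\max_j(\wt A_j-j)\le\max_j(\wt B_j-j)$. By
symmetry the two maxima are equal, and we call their value $h_n$. By Taylor's
formula, $v_n=\max_j\wt A_j$ and $v_{n+1}=\max_j\wt B_j$. So all $v_n$ and $h_n$
are finite, and the integers
\[
a_n:=v_n-h_n,\qquad b_n:=v_n-h_{n-1}
\]
lie between $0$ and $N-1$.

\emph{Step 2: we have}
\begin{equation}
a_n+b_n\le N-1,\qquad|n|<N.
\label{eq-vertex}
\end{equation}
Indeed, for $j<a_n$ we have $\wt A_j\le h_n+j<v_n$. So the image of $F_n$ in
$(M/M_{<v_n})[y]$ is divisible by $(y-x_{n+1})^{a_n}$. Likewise, it is divisible
by $(y-x_{n-1})^{b_n}$. As $x_{n+1}-x_{n-1}$ is invertible, it is divisible by
the product. The image is nonzero and has degree $<N$, which gives
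\eqref{eq-vertex}.

\emph{Step 3: if $h_n\le\theta-R+1$, then}
\begin{equation}
a_n+b_{n+1}\ge R-1.
\label{eq-edge}
\end{equation}
Let $k$ be the largest $j$ with $\wt A_j=h_n+j$, and let $\ell$ be the largest
$j$ with $\wt B_j=h_n+j$. Then $k\le a_n$ and $\ell\le b_{n+1}$. For $k<i<R$, we
apply $D^{R-1-i}$ to \eqref{eq-link} and reduce modulo $M_{<h_n+R-1}$. What
remains is
\[
\sum_{j=0}^{\ell}\binom ij\gamma_j\equiv0,\qquad
\gamma_j:=(-c)^jD^{R-1-j}B_j.
\]
The left-hand side is a polynomial in $i$ of degree $\le\ell$, with values in a
complex vector space. Since $h_n+R-2<\theta$, each of the $R-1-\ell$
differentiations of $B_\ell$ raises the weight by exactly one. Thus
$\gamma_\ell\not\equiv0$, and the polynomial has at most $\ell$ zeros. It
follows that $R-1-k\le\ell$, which proves \eqref{eq-edge}.

\emph{Step 4: conclusion.} By \eqref{eq-vertex}, we may assume that
$a_0\le(N-1)/2$, after reversing the chain if necessary. Suppose that
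$h_0,\ldots,h_{r-1}\le\theta-R+1$, where $r\le N-1$. Then \eqref{eq-vertex} and
\eqref{eq-edge} give
\[
0\le a_n\le a_{n-1}-m,\qquad n=1,\ldots,r.
\]
So $rm\le a_0$, which rules out $r=N-1$. Hence $\theta$ is finite, and there is
a first index $r\ge0$ with $h_r\ge\theta-R+2$. For this $r$ we have
$a_n\ge(r-n)m$ when $0\le n\le r$. Moreover,
$h_{n-1}-h_n=a_n-b_n\ge2a_n-(N-1)$. Therefore
\[
v_0=a_0+h_r+\sum_{n=1}^r(h_{n-1}-h_n)\ge\theta-R+2+mr^2-(N-1)r.
\]
It remains to note that $mr^2-(N-1)r\ge-(N-1)^2/(4m)$.
\end{proof}

We also need a qualitative version. The weight used in its proof is the
microlocal order, familiar from the theory of $\mathcal D$-modules.

\begin{cor}
If $(F_n)$ is an $R$-flat system with $R>N$, then the differential submodule
generated by the coefficients of $F_0$ is finitely generated over $\Oc$.
\label{cor-finite}
\end{cor}

\begin{proof}
We may take $M$ to be this submodule, since it contains the coefficients of all
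the $F_n$. Let $\Gamma_k$ be the $\Oc$-span of the derivatives of order $\le k$
of the coefficients of $F_0$, with $\Gamma_k=\{0\}$ for $k<0$. Put
\[
\wt\alpha:=\inf\{k\in\Z:\ \partial^j\alpha\in\Gamma_{k+j}
\text{ for all large }j\}.
\]
The inequality for sums is clear, and $\wt(\partial\alpha)=\wt\alpha+1$ for all
$\alpha$. Suppose $\partial^l\alpha\in\Gamma_{k+l}$ for $l\ge l_0$. In the
Leibniz expansion of $\partial^j(c\alpha)$, the terms with $l\ge l_0$ lie in
$\Gamma_{k+j}$. So do the terms with $l<l_0$, once $j$ is large. Thus
$\wt(c\alpha)\le\wt\alpha$, and we have a weight with threshold $+\infty$. By
Lemma \ref{lem-key}, all coefficients of $F_0$ have weight $-\infty$. Hence
$\Gamma_j=\Gamma_{j-1}$ for all large $j$, and $M=\Gamma_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(b)]
Let $V\ne\{0\}$ be a finite-dimensional subspace of $\V_R$, so that
\eqref{eq-Hed} holds. Let $P_S(z,w)$ be the monic minimal polynomial of $S$ over
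the meromorphic functions on $\Omega$. For $u\in V$ we have $\Psi=P_S^mQ$, where
$Q$ has degree $<N-dm$ in $w$ and depends linearly on $u$. Choose a point
$z_1\in U\cap\Omega$ as in Proposition \ref{prop-chain}, at which $P_S$ has no
pole. The $N-dm$ coefficients of $Q$ are then holomorphic at $z_1$.

Put $K:=m-1+\lfloor(N-1)^2/(4m)\rfloor$, and suppose that $\dim V>(N-dm)K$. Then
for some nontrivial $u\in V$, the coefficients of $Q$, and hence those of
$\Psi$, vanish to order $K$ at $z_1$. For a suitable splitting of $u$, all the
$f_k$ vanish to order $N+K$ at $z_1$, and they are not all trivial. Lemma
\ref{lem-key}, applied to holomorphic germs, gives
\[
N+K\le R-2+\frac{(N-1)^2}{4m},
\]
contrary to the choice of $K$. This proves the first inequality in
\eqref{eq-dim}. As $2m\le N-1$, we have $K\le(N-1)^2/(2m)$, which gives the
second.
\end{proof}

\section{The proofs of Theorems \ref{thm-alg} and \ref{thm-high}}

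\subsection{Propagation of flatness along an algebraic boundary}

\begin{proof}[Proof of Theorem \ref{thm-alg}]
Suppose that $u\in\V_{N+1}$ is nontrivial. Proposition \ref{prop-chain} supplies
a chain and a flat system of holomorphic germs at some $z_1\in I$. Let
$\gamma\colon\R\to\partial\Omega$ be a periodic real-analytic parametrization,
with $\gamma'\ne0$ and $\gamma(0)=z_1$.

We first continue the chain along $\gamma$. The irreducible polynomials $P(z,w)$
and $\overline{P(\bar w,\bar z)}$ have infinitely many common zeros, so they are
proportional. Put $\xi_n:=x_n$ for even $n$, and $\xi_n:=\bar x_n$ for odd $n$.
Then the values of $\xi_{n\pm1}$ are reflections of the value of $\xi_n$. As
long as $\xi_n\notin B$, all roots of $P(x_n,\cdot)$ (for even $n$) or of
$P(\cdot,x_n)$ (for odd $n$) are finite and simple. They then continue
analytically, and distinct roots stay distinct. We start from
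$\xi_0=z\in\partial\Omega$ and use the hypothesis on $B$. By induction, all
$x_n$ with $|n|\le N$ continue along $\gamma$, and $x_{n+1}-x_{n-1}$ never
vanishes. Moreover, both partial derivatives of $P$ are nonzero at each pair
$(x_n,x_{n\pm1})$ with $n$ even. Differentiating $P(x_n,x_{n\pm1})=0$ and using
$x_0'=1$, we see that no $x_n'$ vanishes. So we have a chain at every point
$\gamma(t)$.

Let $t_*>0$ be the supremum of those $t$ for which the coefficients of $F_0$
continue analytically along $\gamma|_{[0,t]}$. For $t<t_*$, the other $F_n$
continue as well, and \eqref{eq-system} persists. Suppose that $t_*<\infty$. Let
$\Oc$ be the ring of holomorphic germs at $\gamma(t_*)$. Let $M$ consist of the
germs, as $t\uparrow t_*$, of real-analytic functions on intervals
$(t_*-\varepsilon,t_*)$, with $\partial=\gamma'(t)^{-1}\diff/\diff t$. By
Corollary \ref{cor-finite}, the coefficients of $F_0$ lie in a differential
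submodule with finitely many generators over $\Oc$. These generators solve a
first order linear system whose coefficients are holomorphic at $\gamma(t_*)$.
They therefore continue past $t_*$, a contradiction.

So the coefficients of $F_0$ and $F_1$ continue along the whole boundary. By the
identity theorem, the resulting continuations of $f_k$ and $g_k$ agree with the
given functions in $\Omega$ and $\Omega^*$. Hence $u$ extends real-analytically
across all of $\partial\Omega$, and \eqref{eq-flat} spreads from $I$ to
$\partial\Omega$. By uniqueness in the Dirichlet problem for $\Delta^N$, we get
$u=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ell}]
A disk has $d=1$, so Theorem \ref{thm-main}(a), proved below, applies to it. In
the other cases we check the hypotheses of Theorem \ref{thm-alg}.

After a similarity, a non-circular ellipse is $\{t+1/t:|t|=\varrho\}$ with
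$\varrho>1$. The curve $P=0$ is then parametrized by
\[
z=t+1/t,\qquad w=\varrho^2/t+t/\varrho^2.
\]
Here $B=\{\pm2\}$, which corresponds to $t=\pm1$. The function $S$ branches at
these points, so $d=2$. The reflections of $t+1/t$ are the points $t'+1/t'$ with
$t'=\varrho^2/\bar t$ or $t'=\varrho^2\bar t$. Starting from the ellipse, the
modulus $|t|$ remains an odd power of $\varrho$, so $B$ is never reached.

A lemniscate domain is simply connected by the maximum principle, and its
boundary is a real-analytic Jordan curve. Here $P$ is a factor of
$p(z)p^*(w)-1$, where $p^*(w):=\overline{p(\bar w)}$. The set $\{|p|=1\}$ is
invariant under reflection. It does not meet $B$, because $p^*(w)=1/p(\xi)$ has
$\deg p$ distinct roots when $|p(\xi)|=1$. Finally, suppose that $S$ is
meromorphic in $\Omega$. The polynomial $p$ has a zero in $\Omega$, and the
identity $p^*(S)=1/p$ shows that its multiplicity is divisible by $\deg p$. So
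$p$ is a power of a linear polynomial, and $\Omega$ is a disk.
\end{proof}

\subsection{Variation of the arc}
For part (a) of Theorem \ref{thm-high}, we let the arc vary along with $u$,
which costs one order of flatness. As is customary in differential algebra
\cite{Johnson}, the variation is expressed by K\"ahler differentials.

\begin{proof}[Proof of Theorem \ref{thm-high}(a)]
Apply Proposition \ref{prop-chain} with $V=\C u$, where $u\ne0$, and fix a
splitting of $u$. Let $M$ be the $E$-vector space of K\"ahler differentials of
$E$ over $\C(z)$, with universal derivation $\delta\colon E\to M$. Its dimension
is the transcendence degree of $E$ over $\C(z)$. It is a differential module
under the Lie derivative $\partial(c\,\delta e)=c'\,\delta e+c\,\delta(e')$.
Since $E$ is algebraic over $E_0$, the space $M$ is spanned by the elements
$\delta f_k^{(j)}=\partial^j\delta f_k$. (The other splittings differ by
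polynomials in $z$, which $\delta$ annihilates.)

Put $\delta_nc:=\delta c-(D_nc)\,\delta x_n$. A direct calculation shows that
$\delta_nD_n=D_n\delta_n$. Let $\dot F_n\in M[y]$ be obtained by applying
$\delta_n$ to the coefficients of $F_n$. For neighbors $n,\nu$, write
\[
e_{ij}:=(\partial_y^iD_n^jF_n)(x_\nu)+(\partial_y^jD_\nu^iF_\nu)(x_n).
\]
We know that $e_{i0}=0$ for $i<R$. As $e_{i0}'=x_n'e_{i1}+x_\nu'e_{i+1,0}$, we
also have $e_{i1}=0$ for $i<R-1$. By the chain rule,
\[
\delta e_{i0}=(\partial_y^i\dot F_n)(x_\nu)+(D_\nu^i\dot F_\nu)(x_n)
+e_{i1}\,\delta x_n+e_{i+1,0}\,\delta x_\nu.
\]
So $(\dot F_n)$ is an $(R-1)$-flat system, and $R-1>N$. Since $\delta x_0=0$,
the coefficients of $\dot F_0$ are the $\delta f_k$. Corollary \ref{cor-finite}
now shows that $\dim_EM<\infty$. Hence the elements $S,S',S'',\ldots$ of $E$ are
algebraically dependent over $\C(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-high}(b)]
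Suppose that $I$ lies on no algebraic curve, so that $z$ and $S$ are
algebraically independent. We show that $m<3N^{3/4}$. Increasing $R$ if
necessary, we may take $u\in\V_R\setminus\V_{R+1}$. Then
\[
F(z,w)+G(w,z)=c(z)(w-S(z))^R+\cdots,\qquad c\not\equiv0.
\]
The operators $\partial_z$, $z\partial_z$, $\partial_w$, $w\partial_w$ preserve
the form \eqref{eq-split}. A product of $k<m$ of them sends $u$ into $\V_{R-k}$.
The coefficient of $(w-S)^{R-k}$ in the result is $c\,R!/(R-k)!$ times the
corresponding product of the factors $-S'$, $-zS'$, $1$, $S$. These factors
generate a field which contains $z$ and $S$, so two of them are algebraically
independent. Counting their monomials of degree $\le k$, we obtain
$\dim(\V_{R-k}/\V_{R-k+1})\ge\binom{k+2}2$. Summation gives
$\dim\V_{R-k}\ge\binom{k+3}3$. With $k=\lfloor m/2\rfloor$, the estimate
\eqref{eq-dim} yields
\[
\frac{m^3}{48}\le\binom{k+3}{3}\le\frac{N^3}{2(m-k)}\le\frac{N^3}{m}.
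\]
Thus $m^4\le48N^3$, and $m<3N^{3/4}$.
\end{proof}

\section{The construction of arc-flat polyharmonic functions}

\subsection{Meromorphic Schwarz functions}
The integral used below is of the kind which Riemann's method gives for the
Cauchy problem; cf.\ \cite{Vek}.

\begin{proof}[Proof of Theorem \ref{thm-main}(a)]
It suffices to treat $R=2N-1$. Let $\varphi$ map the upper half-plane
conformally onto $\Omega$, so that $I$ corresponds to an open interval
$J\subset\R$. The map extends conformally across $J$. Near $J$, it turns complex
conjugation into the reflection $z^*:=\overline{S(z)}$.

The poles of $S\circ\varphi$ in the upper half-plane do not accumulate on $J$,
so they form a discrete subset of the domain $(\C\setminus\R)\cup J$. By
Weierstrass' theorem, there is a holomorphic function $h\not\equiv0$ on this
domain such that $h\cdot(S\circ\varphi)^{N-1}$ has no poles in the upper
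half-plane. For a real polynomial $q$, define $a$ by
\[
a(\varphi(\zeta))\varphi'(\zeta)=q(\zeta)h(\zeta)\overline{h(\bar\zeta)}.
\]
The functions $a,aS,\ldots,aS^{N-1}$ are holomorphic in $\Omega$ and across $I$.
Fix $z_0\in I$, and put
\[
u(z):=\im\int_{z_0}^z(z-\eta)^{N-1}(\bar z-S(\eta))^{N-1}a(\eta)\,\diff\eta.
\]
The integral is a polynomial in $\bar z$ of degree $<N$ with holomorphic
coefficients. So $u$ is $N$-harmonic in $\Omega$ and real-analytic across $I$.

For $z$ and $\eta$ near $z_0$, we have
$\overline{a(\eta)\diff\eta}=a(\eta^*)\diff\eta^*$ and $S(\eta^*)=\bar\eta$. The
complex conjugate of the integral is therefore the same integral taken from
$z_0$ to $z^*$. Hence
\[
u(z)=\frac1{2\imag}\int_{z^*}^z(z-\eta)^{N-1}(S(z^*)-S(\eta))^{N-1}
a(\eta)\,\diff\eta=\mathrm{O}(|z-z^*|^{2N-1}).
\]
This gives \eqref{eq-flat} near $z_0$, and on all of $I$ by real-analyticity.
Finally, $2\imag\,\partial_z^Nu=(N-1)!\,(\bar z-S)^{N-1}a$. So the choices
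$q=1,\zeta,\zeta^2,\ldots$ give linearly independent functions $u$.
\end{proof}

\subsection{A free boundary problem near the disk}
To prove Theorem \ref{thm-exotic}, we perturb a solution in $\D$ together with
the domain, in such a way that $\Psi$ becomes an Eisenstein polynomial. We use
Graves' theorem \cite{Gra}: if a $C^1$ map between Banach spaces has surjective
derivative at a point, then it maps each neighborhood of the point onto a
neighborhood of its image.

Let $W^s$ be the Banach algebra of functions on $\Te$ with
$\|f\|_s:=\sum_n(1+|n|)^s|\hat f(n)|<\infty$. We write $W^s_{\ge k}$ for the
subspace where $\hat f(n)=0$ for $n<k$, and $\Pi_{\ge k}$, $\Pi_{<k}$ for the
Fourier projections. For $k\ge0$, the elements of $W^s_{\ge k}$ are regarded as
holomorphic functions in $\D$, and we have
\begin{equation}
\|\Pi_{<k}(gh)\|_s\le(1+k)^s\|g\|_s\|h\|_0,\qquad g\in W^s,\quad
h\in W^0_{\ge0}.
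\label{eq-Hankel}
\end{equation}
Indeed, if $l\ge0$ and $n+l<k$, then $|n+l|\le\max\{|n|,k\}$.

\begin{proof}[Proof of Theorem \ref{thm-exotic}]
\emph{Step 1: the unknowns.} Put $s:=3N$ and $k_j:=2(N-j)+2$. The unknowns are a
small $\phi\in W^s_{\ge2}$ and functions $a_j\in W^s_{\ge k_j}$, for
$j=1,\ldots,N$. The map $\varphi(\zeta):=\zeta+\phi(\zeta)$ is univalent on
$\bar\D$, with $\varphi'\ne0$. We put $\Omega:=\varphi(\D)$ and
$D:=(1/\varphi')\,\diff/\diff\zeta$. For $j=1,\ldots,N$, define recursively
\[
r_j:=\sum_{1\le i<j}\frac{\bar\varphi^{\,j-i}D^{j-i}h_i}{(j-i)!},\qquad
h_j:=a_j-\Pi_{\ge k_j}r_j.
\]
By induction, $h_j\in W^{s-j+1}_{\ge k_j}$. By \eqref{eq-Hankel}, however, no
derivatives are lost in
\[
h_j+r_j=a_j+\Pi_{<k_j}r_j\in W^s.
\]
All these expressions depend smoothly on $(\phi,a)$ in the indicated spaces,
since they are built from bounded real-multilinear maps and the inversion of
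$\varphi'$ in $W^{s-1}_{\ge0}$.

Choose $f_{N-j}$ holomorphic in $\Omega$ with
$(N-j)!\,f_{N-j}^{(j)}\circ\varphi=h_j$. These functions belong to
$C^{2N}(\bar\Omega)$. For real $\varepsilon$, put
\[
F(z,w):=\sum_{k<N}f_k(z)w^k+\varepsilon F_*(z,w),\qquad
F_*(z,w):=\frac{z^Nw^{N-1}}{N!}+\frac{z^{N+1}}{(N+1)!}.
\]
Then on $\Te$,
\[
A_j:=(\partial_z^j\partial_w^{N-j}F)(\varphi,\bar\varphi)
=a_j+\Pi_{<k_j}r_j+\varepsilon(\partial_z^j\partial_w^{N-j}F_*)
(\varphi,\bar\varphi).
\]
As $h_j$ vanishes to order $k_j$ at the origin, the polynomial
$\Psi:=\partial_z^NF$ satisfies
\begin{equation}
\Psi(z,w)=\varepsilon(w^{N-1}+z)+\mathrm{O}(z^2),\qquad z\to0.
\label{eq-Eis}
\end{equation}
For a closed arc $J\subsetneq\Te$, chosen in the next step, we shall solve
\begin{equation}
A_N=0\ \text{ on }\Te,\qquad
A_j+\overline{A_{N-j}}=0\ \text{ on }J,\quad1\le j\le N-1.
\label{eq-free}
\end{equation}
Let $W^s(J)$ be the space of restrictions to $J$, with the quotient norm. The
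left-hand sides define a smooth map $\Theta(\varepsilon,\phi,a)$ into the real
Banach space
\[
W^s\times Y,\qquad
Y:=\{(\gamma_1,\ldots,\gamma_{N-1})\in W^s(J)^{N-1}:\
\gamma_j=\overline{\gamma_{N-j}}\}.
\]

\emph{Step 2: a solution in the disk.} When $\phi=0$, we have
$\bar\varphi=1/\zeta$ on $\Te$, and $r_j$ has no Fourier coefficients below
$k_j$. So $A_j=a_j$ when $\phi=0$ and $\varepsilon=0$.

Take a $C^\infty$-smooth Jordan domain which contains $0$ and whose boundary
contains a segment of the imaginary axis. Let $\omega$ map $\D$ conformally onto
it, with $\omega(0)=0$, and let $J$ be the preimage of the segment. Then
$\omega\in C^\infty(\bar\D)$ and $\omega'\ne0$ on $\bar\D$
\cite[Section 3.3]{Pom}. With $\chi:=\omega^{4N+1}$, we choose
\[
a_1:=\zeta^{N-2}\chi,\qquad a_{N-1}:=\zeta^{2-N}\chi,
\]
and $a_j:=0$ for all other $j$. This makes sense because $N\ge3$. Since $\chi$
is imaginary on $J$, we obtain a solution of \eqref{eq-free} with
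$\varepsilon=0$ and $\phi=0$.

For this solution, we compute $b:=(\partial_w\Psi)(\zeta,1/\zeta)$. The
functions $B_j:=(\partial_z^j\partial_w^{N+1-j}F)(\zeta,1/\zeta)$ satisfy
$B_1=0$, $B_N=b$, and $a_j'=B_{j+1}-\zeta^{-2}B_j$. Hence
\[
b=\zeta^{4-2N}a_1'+a_{N-1}'=2\zeta^{2-N}\chi'.
\]
So $b$ is smooth and zero-free on $\Te$, and $b\in W^s_{\ge3}$.

\emph{Step 3: the linearization is onto.} We differentiate with respect to
$(\phi,a)$ at this solution, and denote variations by dots. For all $(\phi,a)$,
the function $D^{N-i}h_i$ vanishes to order $k_i-(N-i)$ at the origin, and hence
so does its variation. After multiplication by $\zeta^{i-N}$, this variation is
annihilated by $\Pi_{<2}$. In $\Pi_{<2}r_N$, therefore, only the variation of
$\bar\varphi$ contributes, and
\[
\dot A_N=\dot a_N+\Pi_{<2}\big(b\,\overline{\dot\phi}\,\big).
\]
Given $g\in W^s$, put $g_-:=\Pi_{<2}g$, and choose
\[
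\dot a_N:=\Pi_{\ge2}g,\qquad\overline{\dot\phi}:=\Pi_{<-1}(g_-/b).
\]
Then $b\,\overline{\dot\phi}=g_--b\,\Pi_{\ge-1}(g_-/b)$, and the last term lies
in $W^s_{\ge2}$. Thus $\dot A_N=g$.

The variations $\dot a_1,\ldots,\dot a_{N-1}$ are still free. They do not affect
$\dot A_N$, and they contribute $\dot a_j+\overline{\dot a_{N-j}}$ to the other
components. It remains to show that these contributions fill out $Y$. Given
$\gamma\in Y$, extend each $\gamma_j$ to an element of $W^s$ with
$\hat\gamma_j(n)=0$ for $|n|\le2N$. This can be arranged by adding a smooth
function supported in $\Te\setminus J$, because the monomials are linearly
independent there. After averaging, we may assume that
$\gamma_j=\overline{\gamma_{N-j}}$ on all of $\Te$. Then
$\dot a_j:=\Pi_{\ge0}\gamma_j$ lies in $W^s_{\ge k_j}$, and
$\dot a_j+\overline{\dot a_{N-j}}=\gamma_j$, as required.

We apply Graves' theorem to the map
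$(\varepsilon,\phi,a)\mapsto(\varepsilon,\Theta(\varepsilon,\phi,a))$. It gives
solutions of \eqref{eq-free} with $\varepsilon\ne0$, arbitrarily close to the
solution of Step 2. We fix one which is so close that
$(\partial_w\Psi)(\varphi,\bar\varphi)$ has no zeros on $\Te$.

\emph{Step 4: the domain and the function.} The equation $A_N=0$ says that for
$z\in\partial\Omega$, the number $\bar z$ is a root of $\Psi(z,\cdot)$, and we
have just arranged that it is a simple root. The coefficients of $\Psi$ are
holomorphic in $\Omega$ and continuous on $\bar\Omega$. So near each boundary
point, this root extends to a function $S$ which is holomorphic in $\Omega$ and
continuous up to the boundary. By Morera's theorem,
$\zeta\mapsto\overline{S(\varphi(1/\bar\zeta))}$ continues $\varphi$
analytically across $\Te$. Hence $\partial\Omega$ is a real-analytic Jordan
curve with Schwarz function $S$, and $\Psi(z,S(z))=0$. By \eqref{eq-Eis} and
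Eisenstein's criterion, $\Psi$ has degree $N-1$ and is irreducible over the
meromorphic germs at $0$. It is then irreducible over the meromorphic functions
on $\Omega$ as well, so $d=N-1$.

Let $I$ be the image under $\varphi$ of the interior of $J$, and put
$v(z):=2\re F(z,\bar z)$. This function is $N$-harmonic, and on the boundary
\[
(\partial_z^j\bar\partial_z^{N-j}v)\circ\varphi=A_j+\overline{A_{N-j}},
\qquad0\le j\le N,
\]
where $A_0:=0$. By \eqref{eq-free}, all derivatives of $v$ of order $N$ vanish
on $I$. Let $u$ be $v$ minus its Taylor polynomial of degree $N-1$ at a point of
$I$. Integrating along $I$, we find that all derivatives of $u$ of order $\le N$
vanish on $I$. So $u\in\V_{N+1}$, and $u$ is nontrivial because
$\partial_z^Nu=\Psi(z,\bar z)\not\equiv0$.
\end{proof}

\end{document}
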